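\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\len}{length}
\newcommand{\Lt}{\otimes^{\mathbf L}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{ques}[equation]{Question}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

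\begin{document}

\title{Rigidity of multiple Tor in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that multiple Tor is rigid over every regular local ring, and that its vanishing passes to subfamilies. This was known for two modules and for rings containing a field, and was open in mixed characteristic. We also obtain rigidity theorems for multiple Tor over complete intersections and over isolated hypersurface singularities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $R$ be a regular local ring. The rigidity theorem of Auslander and Lichtenbaum says that there are no gaps in the homology of the derived tensor product of two finitely generated $R$-modules. Chardin proved the same for any number of modules when $R$ contains a field. The case of three or more modules in mixed characteristic is posed as an open question in \cite{MIM}. We answer that question affirmatively, with no restriction on ramification.

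All rings in this paper are commutative and Noetherian, and modules are finitely generated unless we say otherwise. We first review what was known.

\subsection{Rigidity of Tor}

Let $R$ be a local ring. We call a pair of $R$-modules $(M,N)$ \emph{rigid} if $\Tor_1^R(M,N)=0$ implies $\Tor_j^R(M,N)=0$ for all $j\ge1$. A module $M$ is \emph{Tor-rigid} if $(M,N)$ is rigid for every $N$. Replacing $N$ by a syzygy shows that, for such an $M$, the vanishing of any one $\Tor_i^R(M,N)$ with $i\geq 1$ forces the vanishing of all later ones.

Auslander \cite{Aus} began the study of rigidity over unramified regular local rings, and Lichtenbaum proved the general result.

\begin{thm}[{\cite[Corollary 1]{Lic}}]\label{lichtenbaum}
Every module over a regular local ring is Tor-rigid.
\end{thm}

Over singular rings one vanishing is usually not enough. Murthy \cite{Mur} showed that, over a complete intersection of codimension $c$, the vanishing of $c+1$ consecutive modules $\Tor_i^R(M,N)$ forces the vanishing of all later ones.

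\subsection{Multiple Tor}

The \emph{multiple Tor modules} of $M_1,\dots,M_r$ are
\[
\Tor_i^R(M_1,\dots,M_r):=H_i(M_1\Lt_R\cdots\Lt_R M_r).
\]
For cyclic modules, these are the homology modules of the derived intersection of $r$ closed subschemes of $\Spec R$.

Suppose $R$ is regular and contains a field. After completion, reduction to the diagonal identifies multiple Tor with the Koszul homology of one module over a larger ring. Koszul homology is rigid, and hence so is multiple Tor \cite[Theorem 1.7]{Cha}. Without a coefficient field this identification is not available. Item (3) in the list of open questions in \cite{MIM} asks the following.

\begin{ques}\label{question}
Consider three or more modules over a regular local ring of mixed characteristic. Under what hypotheses does the vanishing of one multiple Tor module imply the vanishing of all later ones? Does the vanishing pass to subfamilies?
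\end{ques}

\subsection{Main theorem}

The only hypothesis needed is that the modules are nonzero.

\begin{thm}\label{main}
Let $R$ be a regular local ring, and let $M_1,\dots,M_r$ be nonzero $R$-modules. Suppose $\Tor_i^R(M_1,\dots,M_r)=0$ for some $i\ge0$. Then
\begin{itemize}
\item $\Tor_j^R(M_1,\dots,M_r)=0$ for all $j\ge i$, and
\item $\Tor_j^R(M_{a_1},\dots,M_{a_s})=0$ for all $j\ge i$ and all $1\le a_1<\dots<a_s\le r$.
\end{itemize}
\end{thm}

The theorem determines the support of every multiple Tor module in terms of local projective dimensions (Corollary \ref{support}). For example, if $M_1\otimes_R\cdots\otimes_RM_r$ is nonzero of finite length, then
\[
\Tor_i^R(M_1,\dots,M_r)\ne0\quad\Longleftrightarrow\quad 0\le i\le \sum_{a=1}^r\pd_RM_a-\dim R.
\]
It also applies to fiber products over a regular base (Corollary \ref{relative}).

It is useful to compare the proof with that of Theorem \ref{lichtenbaum}. Lichtenbaum writes a complete ramified ring as a hypersurface in an unramified one. Tor over the two rings is then related by a single operator of degree $-2$, which he controls with a partial Euler characteristic. With $r$ modules there are $r-1$ such operators.

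We avoid these operators by removing one module at a time. Write the derived tensor product as $M\Lt_RZ$, where $M$ is one of the modules, and suppose its $i$th homology is zero. The argument is short and has three steps.
\begin{enumerate}
\item The module $H_i(M\Lt_RZ)$ surjects onto $\Tor_1^R(M,C)$, where $C$ is the cokernel of the $i$th differential in a free resolution of $Z$ (Lemma \ref{fourterm}).
\item Theorem \ref{lichtenbaum}, applied to $M$ and $C$, shows that $H_i(Z)=0$. It also shows that the part of $Z$ below degree $i$ contributes nothing to $M\Lt_RZ$ in degrees $\ge i$ (Proposition \ref{gap}).
\item Since $Z$ has fewer factors, induction shows that it has no homology in degrees $\ge i$ (Proposition \ref{peel}).
\end{enumerate}

\begin{rem}
The exact sequence behind step (1) is classical; see Auslander--Bridger \cite{AB}. The idea of combining it with Tor-rigidity is also not new. For the dual of a free resolution, it is the mechanism behind Jothilingam's theorem on the vanishing of Ext \cite{Jot}. Here we apply it to tensor products of resolutions.
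\end{rem}

\subsection{Applications to singular rings}

Murthy's bound extends to any number of modules. We say that $M$ has \emph{full support} if $\Supp M=\Spec R$.

\begin{thm}\label{ci}
Let $R$ be a local ring whose completion is the quotient of a regular local ring by a regular sequence of length $c$. Let $M_1,\dots,M_r$ be nonzero $R$-modules, let $t$ be the number of them that do not have full support, and set
\[
m=c\cdot\max\{1,t-1\}.
\]
Let $i\ge0$. If $\Tor_j^R(M_1,\dots,M_r)=0$ for $i\le j\le i+m$, then $\Tor_j^R(M_1,\dots,M_r)=0$ for all $j\ge i$.
\end{thm}

In particular, $c+1$ consecutive vanishings suffice for any number of modules, provided all but two have full support. This applies to all modules over an Artinian complete intersection, and to modules of positive rank over a complete intersection domain. The number $c+1$ cannot be lowered (Example \ref{sharp}).

Over an isolated hypersurface singularity, Hochster's theta pairing \cite{Hoc} is defined by
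\[
\theta(M,N)=\len\Tor_{2j}^R(M,N)-\len\Tor_{2j+1}^R(M,N),\qquad j\gg0.
\]Dao \cite{Dao} proved that a pair with $\theta(M,N)=0$ is rigid when $R$ contains a field. Brown and Walker \cite{BW} used Hodge theory to prove that $\theta$ is semi-definite in characteristic $0$. Together these results give a criterion that can be checked on each module separately. Call $M$ \emph{isotropic} if $\theta(M,M)=0$.

\begin{thm}\label{hyper}
Let $k$ be a field of characteristic $0$ and $Q$ a smooth $k$-algebra. Let $f\in Q$ be a nonzerodivisor for which $Q/(f)$ has only finitely many singular points, and let $R$ be the localization of $Q/(f)$ at a maximal ideal. Let $M_1,\dots,M_r$ be nonzero $R$-modules such that either
\begin{enumerate}
\item[(a)] $M_2,\dots,M_r$ are isotropic, or
\item[(b)] $r\ge3$, the modules $M_3,\dots,M_r$ are isotropic, and $M_3$ is not maximal Cohen--Macaulay.
\end{enumerate}
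If $\Tor_i^R(M_1,\dots,M_r)=0$ for some $i\ge0$, then $\Tor_j^R(M_1,\dots,M_r)=0$ for all $j\ge i$.
\end{thm}

Part (b) has no counterpart for two modules. The pair $(M_1,M_2)$ is arbitrary and need not be rigid, but it becomes rigid after one adjoins a suitable third module. Any non-free module of finite projective dimension will do.

\section{Background}

In this section $(R,\fm,\kappa)$ is a local ring.

\subsection{Complexes and truncations}

Complexes are indexed homologically. Every complex $Z$ has finitely generated homology modules, and $H_n(Z)=0$ for $n\ll0$. Such a complex has a \emph{free resolution}: a quasi-isomorphic complex $F$ of finitely generated free modules with $F_n=0$ for $n\ll0$. We write
\[
\sup Z=\sup\{n: H_n(Z)\ne0\}.
\]

For each integer $i$ there is an exact triangle
\begin{equation}\label{triangle}
\tau_{\ge i}Z\longrightarrow Z\longrightarrow\tau_{<i}Z\longrightarrow,
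\end{equation}
in which $\tau_{\ge i}Z$ carries the homology of $Z$ in degrees $\ge i$, and $\tau_{<i}Z$ carries the rest. For any module $M$, right exactness of the tensor product gives
\begin{equation}\label{bottom}
H_n(M\Lt_R\tau_{\ge i}Z)\cong
\begin{cases}
0,& n<i,\\
M\otimes_RH_i(Z),& n=i.
\end{cases}
\end{equation}

Given modules $M_1,\dots,M_r$ and a nonempty subset $S\subseteq\{1,\dots,r\}$, we write $T_S$ for the derived tensor product of the $M_a$ with $a\in S$. We set $T=T_{\{1,\dots,r\}}$. If the $M_a$ are nonzero, then $H_0(T_S)\ne0$ by Nakayama's lemma. So the hypotheses of Theorems \ref{main}, \ref{ci} and \ref{hyper} force $i\ge1$.

\subsection{Depth}

Let $X$ be a complex with bounded, nonzero homology. Its depth is
\[
\depth X=\inf\{n:\Ext_R^n(\kappa,X)\ne0\}.
\]
We use two standard facts; see \cite{Iye}.
\begin{itemize}
\item[(D1)] $\depth X\ge-\sup X$, with equality if and only if $\fm\in\Ass H_{\sup X}(X)$.
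\item[(D2)] If $M$ is a nonzero module of finite projective dimension, then
\[
\depth(M\Lt_RX)=\depth X-\pd_RM.
\]
\end{itemize}

\section{Reduction to the case of two modules}

Let $R$ be a local ring, $M$ a module, $Z$ a complex, and $i$ an integer. Choose a free resolution $(F,d)$ of $Z$, and set
\[
C=\coker(d_i\colon F_i\to F_{i-1}).
\]
Note that $H_{i-1}(Z)$ is a submodule of $C$. The truncation $\tau_{<i}Z$ is represented by the complex
\begin{equation}\label{model}
0\to C\to F_{i-2}\to F_{i-3}\to\cdots,
\end{equation}
with $C$ in degree $i-1$.

\begin{lem}\label{fourterm}
For $n\ge i$ there is an isomorphism
\[
H_n(M\Lt_R\tau_{<i}Z)\cong\Tor_{n-i+1}^R(M,C).
\]
Moreover, there is an exact sequence
\begin{equation}\label{sequence}
\Tor_2^R(M,C)\to M\otimes_RH_i(Z)\to H_i(M\Lt_RZ)\to\Tor_1^R(M,C)\to0.
\end{equation}
\end{lem}

\begin{proof}
The terms of \eqref{model} in degrees $\le i-2$ form a subcomplex $F'$ of free modules, and the quotient is $C$, placed in degree $i-1$. The complex $M\Lt_RF'=M\otimes_RF'$ is zero in degrees $\ge i-1$. The long exact homology sequence therefore gives the first assertion.

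Now apply $M\Lt_R-$ to \eqref{triangle}. By \eqref{bottom}, the resulting long exact sequence contains
\[
H_{i+1}(M\Lt_R\tau_{<i}Z)\to M\otimes_RH_i(Z)\to H_i(M\Lt_RZ)\to H_i(M\Lt_R\tau_{<i}Z)\to0.
\]
The first assertion identifies this with \eqref{sequence}.
\end{proof}

\begin{prop}\label{gap}
Suppose that $M\ne0$, that the pair $(M,C)$ is rigid, and that $H_i(M\Lt_RZ)=0$. Then
\begin{enumerate}
\item $\Tor_n^R(M,C)=0$ for all $n\ge1$,
\item $H_i(Z)=0$, and
\item $\sup(M\Lt_R\tau_{<i}Z)<i$.
\end{enumerate}
In particular, if in addition $\sup Z\le i$, then $\sup(M\Lt_RZ)<i$.
\end{prop}

\begin{proof}
The sequence \eqref{sequence} gives $\Tor_1^R(M,C)=0$, so (1) follows from rigidity. Both neighbors of $M\otimes_RH_i(Z)$ in \eqref{sequence} are now zero, and hence $M\otimes_RH_i(Z)=0$. Since $M\ne0$, Nakayama's lemma gives (2). Part (3) follows from (1) and the first assertion of Lemma \ref{fourterm}. Finally, if $\sup Z\le i$, then $Z\simeq\tau_{<i}Z$ by (2).
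\end{proof}

\section{Proof of the main theorem}

The induction works over any local ring, and it allows one module to be arbitrary.

\begin{prop}\label{peel}
Let $R$ be a local ring, and let $M_1,\dots,M_r$ be nonzero modules such that $M_2,\dots,M_r$ are Tor-rigid. If $H_i(T)=0$ for some $i\ge0$, then $\sup T_S<i$ for every subset $S$ containing $1$.
\end{prop}

\begin{proof}
We first show that $H_i(T_S)=0$ whenever $1\in S$, by descending induction on $|S|$. This is the hypothesis when $|S|=r$. Otherwise choose $a\notin S$. Then $M_a$ is Tor-rigid, and $M_a\Lt_RT_S=T_{S\cup\{a\}}$ has no homology in degree $i$. Proposition \ref{gap}(2) gives $H_i(T_S)=0$.

We now prove that $\sup T_S<i$, by ascending induction on $|S|$. For $S=\{1\}$ this holds because $i\ge1$. Otherwise choose $a\in S$ with $a\ne1$, and set $Z=T_{S\setminus\{a\}}$. We have $\sup Z<i$ by induction, and $H_i(M_a\Lt_RZ)=0$ by the first paragraph. The last assertion of Proposition \ref{gap} gives $\sup T_S<i$.
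\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
All of the modules are Tor-rigid by Theorem \ref{lichtenbaum}. Given a nonempty subset $S$, renumber so that $1\in S$ and apply Proposition \ref{peel}.
\end{proof}

For a regular local ring $R$, let $V=\bigcap_a\Supp M_a$. For $\fp\in V$, set
\[
q(\fp)=\sum_{a=1}^r\pd_{R_\fp}(M_a)_\fp-\dim R_\fp.
\]
A depth argument going back to \cite{Aus} uses these numbers to locate the last nonzero Tor module. With Theorem \ref{main}, they locate all of the nonzero ones.

\begin{cor}\label{support}
Let $R$ be a regular local ring, and let $i\ge0$. A prime $\fq$ lies in the support of $\Tor_i^R(M_1,\dots,M_r)$ if and only if it contains a prime $\fp\in V$ with $q(\fp)\ge i$.
\end{cor}

\begin{proof}
Both conditions fail if $\fq\notin V$. After localizing, we may therefore assume that $\fq$ is the maximal ideal and that the $M_a$ are nonzero. Set $s=\sup T$, which is finite. By Theorem \ref{main}, $H_i(T)\ne0$ if and only if $i\le s$. It remains to show that $s=\max_{\fp\in V}q(\fp)$.

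For $\fp\in V$, repeated use of (D2) gives $\depth T_\fp=-q(\fp)$. Hence $q(\fp)\le\sup T_\fp\le s$ by (D1). If $\fp$ is an associated prime of $H_s(T)$, then $\fp\in V$, and (D1) gives $q(\fp)=s$.
\end{proof}

\begin{cor}\label{relative}
Let $R$ be a regular ring, not necessarily local. For $1\le a\le r$, let $A_a$ be a finitely generated $R$-algebra and $M_a$ a finitely generated $A_a$-module. Then, for all $i\ge0$,
\[
\Supp\Tor_{i+1}^R(M_1,\dots,M_r)\subseteq\Supp\Tor_i^R(M_1,\dots,M_r)
\]
as subsets of $\Spec(A_1\otimes_R\cdots\otimes_RA_r)$.
\end{cor}

\begin{proof}
Write $A_a$ as a quotient of a polynomial ring $P_a$ over $R$. The ring $P=P_1\otimes_R\cdots\otimes_RP_r$ is regular and is flat over each $P_a$. Set $N_a=M_a\otimes_{P_a}P$.

A free resolution $G_a$ of $M_a$ over $P_a$ is a flat resolution over $R$, and $G_a\otimes_{P_a}P$ is a free resolution of $N_a$ over $P$. The tensor product of the $G_a$ over $R$ is isomorphic to the tensor product of the $G_a\otimes_{P_a}P$ over $P$. Thus
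\[
\Tor_i^R(M_1,\dots,M_r)\cong\Tor_i^P(N_1,\dots,N_r)
\]
as $P$-modules. Now localize at a prime of $P$. If some $N_a$ becomes zero, then so do all of these modules. Otherwise Theorem \ref{main} applies.
\end{proof}

\section{Complete intersections}

Let $Q$ be a regular local ring and $R=Q/(f_1,\dots,f_c)$, where $f_1,\dots,f_c$ is a regular sequence. Let $M$ be an $R$-module and $Z$ a complex of $R$-modules. The Koszul complex on the $f_j$ gives $\Tor_q^Q(M,R)\cong M^{\binom cq}$. Since $M\Lt_QZ\simeq(M\Lt_QR)\Lt_RZ$, there is a change of rings spectral sequence
\begin{equation}\label{ss}
E^2_{p,q}=H_p(M\Lt_RZ)^{\binom cq}\ \Longrightarrow\ H_{p+q}(M\Lt_QZ).
\end{equation}
It is concentrated in the rows $0\le q\le c$, and its differentials have the form $d^s\colon E^s_{p,q}\to E^s_{p-s,q+s-1}$.

\begin{prop}\label{cigap}
Suppose that $M\ne0$ and that $H_n(M\Lt_RZ)=0$ for $i\le n\le i+c$.
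\begin{enumerate}
\item We have $H_{i+c}(Z)=0$ and $\sup(M\Lt_R\tau_{<i+c}Z)<i$.
\item If $M$ has full support, then $H_n(Z)=0$ for $i\le n\le i+c$.
\end{enumerate}
\end{prop}

\begin{proof}
Set $W=\tau_{<i+c}Z$. Every term of total degree $i+c$ in \eqref{ss} is zero, so $H_{i+c}(M\Lt_QZ)=0$. Theorem \ref{lichtenbaum} and Proposition \ref{gap}, applied over $Q$, give
\begin{equation}\label{overQ}
H_{i+c}(Z)=0\qquad\text{and}\qquad\sup(M\Lt_QW)<i+c.
\end{equation}

The first of these statements, with \eqref{triangle} and \eqref{bottom}, shows that $H_n(M\Lt_RW)\cong H_n(M\Lt_RZ)$ for $n\le i+c$. Hence $H_n(M\Lt_RW)=0$ for $i\le n\le i+c$.

Let $n>i+c$, and assume that $H_p(M\Lt_RW)=0$ for $i\le p<n$. Consider \eqref{ss} with $W$ in place of $Z$. No nonzero differential enters the position $(n,0)$. A differential leaving it can be nonzero only if it lands in a position $(n-s,s-1)$ with $2\le s\le c+1$. These positions are zero, because $i\le n-s<n$. So $H_n(M\Lt_RW)=E^\infty_{n,0}$ is a quotient of $H_n(M\Lt_QW)$, which is zero by \eqref{overQ}. This proves (1), by induction on $n$.

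For (2), we may assume that $W$ has nonzero homology. Set $w=\sup W$, and let $\fp\subseteq Q$ be an associated prime of $H_w(W)$. Then $\fp$ contains $f_1,\dots,f_c$, so $M_\fp\ne0$ by the hypothesis on the support. The module $M_\fp$ is annihilated by a regular sequence of length $c$, and therefore $\pd_{Q_\fp}M_\fp\ge c$. By (D1) and (D2) over $Q_\fp$,
\[
\sup(M\Lt_QW)\ \ge\ -\depth(M\Lt_QW)_\fp\ =\ \pd_{Q_\fp}M_\fp-\depth W_\fp\ \ge\ c+w.
\]
Comparison with \eqref{overQ} gives $w<i$. Thus $H_n(Z)=H_n(W)=0$ for $i\le n<i+c$, and the case $n=i+c$ is part of (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ci}]
Completion is faithfully flat, so it changes neither the vanishing of Tor nor the number $t$. We may thus assume that $R=Q/(f_1,\dots,f_c)$. We argue by induction on $r$. The case $r=1$ holds because $i\ge1$.

Let $r\ge2$. Write $T=M\Lt_RZ$, where $M$ is one of the modules and $Z$ is the derived tensor product of the others. Choose $M$ to have full support if this is possible. Since $m\ge c$, Proposition \ref{cigap}(1) gives $\sup(M\Lt_R\tau_{<i+c}Z)<i$. It therefore suffices to prove that
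\[
\sup Z<i+c.
\]

Suppose $M$ has full support. Apply Proposition \ref{cigap}(2) to each block of $c+1$ consecutive integers in $[i,i+m]$. This gives $H_n(Z)=0$ for $i\le n\le i+m$. The remaining modules have the same value of $t$, so $\sup Z<i$ by induction.

Suppose instead that none of the modules has full support, so that $m=(r-1)c$. If $r=2$, then $Z$ is a module and $\sup Z=0<i+c$. If $r\ge3$, apply Proposition \ref{cigap}(1) to the same blocks. This gives $H_n(Z)=0$ for $i+c\le n\le i+c+(r-2)c$. That is the hypothesis of the theorem for the remaining $r-1$ modules, with $i+c$ in place of $i$. So $\sup Z<i+c$ by induction.
\end{proof}

\begin{ex}\label{sharp}
It is known that $c$ consecutive vanishings do not suffice, even for two modules; compare \cite{Jor}. We include an example for completeness. Let $k$ be a field and $c\ge1$, and set
\[
R=k[[x_1,\dots,x_c,y_1,\dots,y_c]]/(x_1y_1,\dots,x_cy_c).
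\]
Let $M=R/(x_1,\dots,x_c)$ and $N=R/(y_1,\dots,y_c)$. The $x_j$ annihilate $M$ and form an $N$-regular sequence, so $\Ext_R^n(M,N)=0$ for $n<c$.

The module $M$ is maximal Cohen--Macaulay and $R$ is Gorenstein. Dualizing a free resolution $F$ of $M$ therefore gives an exact sequence
\[
0\to M^*\to F_0^*\to\cdots\to F_c^*\to L\to0.
\]
Tensoring with $N$ shows that $\Tor_n^R(L,N)=0$ for $1\le n\le c$. The map $M^*\otimes_RN\to F_0^*\otimes_RN$ factors through $\Hom_R(M,N)=0$, so $\Tor_{c+1}^R(L,N)\cong M^*\otimes_RN\ne0$. Adjoining copies of $R$ gives examples with $t\le2$ for every $r\ge2$.
\end{ex}

\begin{rem}
We do not know whether the value of $m$ in Theorem \ref{ci} is optimal when $t\ge3$ and $c\geq 1$.
\end{rem}

\section{Isolated hypersurface singularities}

In this section $(R,\fm,\kappa)$ is a ring as in Theorem \ref{hyper}.

\subsection{Background on the theta pairing}

The function $\theta$ defines a symmetric bilinear form on the Grothendieck group $G_0(R)$ \cite{Hoc}. We use the following three results.
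\begin{itemize}
\item[(H1)] If $\theta(M,N)=0$, then the pair $(M,N)$ is rigid \cite[Proposition 2.8]{Dao}.
\item[(H2)] If $\dim R$ is odd, then $(-1)^{(\dim R+1)/2}\theta$ is positive semi-definite \cite[Section 1.4]{BW}. If $\dim R$ is even, then $\theta=0$ \cite{BvS,PV}.
\item[(H3)] If $M$ and $N$ are nonzero and $\Tor_n^R(M,N)=0$ for all $n\ge1$, then
\[
\depth M+\depth N=\depth R+\depth(M\otimes_RN)
\]
by \cite[Proposition 2.5]{HW}.
\end{itemize}
In \cite{BW}, (H2) is stated for the affine ring $Q/(f)$ with $Q$ equidimensional. To deduce the local form, shrink $\Spec Q$ so that it is irreducible and $Q/(f)$ is regular away from the chosen point. Every $R$-module is then the localization of a $Q/(f)$-module, and localization does not change $\theta$.

\begin{lem}\label{isotropic}
Every isotropic $R$-module is Tor-rigid.
\end{lem}

\begin{proof}
By (H2) and the Cauchy--Schwarz inequality, $\theta(M,N)^2\le\theta(M,M)\,\theta(N,N)$. So if $M$ is isotropic, then $\theta(M,N)=0$ for every $N$. Now apply (H1).
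\end{proof}

\subsection{Proof of Theorem \ref{hyper}}

Part (b) rests on the fact that positive depth can take the place of a second vanishing.

\begin{lem}\label{positivedepth}
Let $M$ and $N$ be nonzero $R$-modules, and assume that $\dim R\ge1$. Let $i\ge1$. If $\Tor_i^R(M,N)=0$ and $\fm\notin\Ass\Tor_{i-1}^R(M,N)$, then $\Tor_j^R(M,N)=0$ for all $j\ge i$.
\end{lem}

\begin{proof}
Set $Z=M\Lt_RN$. By prime avoidance, choose $x\in\fm$ outside every associated prime of $H_{i-1}(Z)$ and outside every nonmaximal associated prime of $N$. Let $K$ be the Koszul complex on $x$, and set $Y=N\otimes_RK$. Then $M\Lt_RY\simeq Z\otimes_RK$, so there are exact sequences
\begin{equation}\label{koszul}
0\to H_n(Z)/xH_n(Z)\to H_n(M\Lt_RY)\to(0:_{H_{n-1}(Z)}x)\to0.
\end{equation}
In particular, $H_i(M\Lt_RY)=0$.

We claim that $\theta(M,H_n(Y))=0$ for all $n$. Only $n=0$ and $n=1$ need to be considered. The module $H_1(Y)=(0:_Nx)$ has finite length, by the choice of $x$. The exact sequence
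\[
0\to H_1(Y)\to N\xrightarrow{x}N\to H_0(Y)\to0
\]
gives $[H_0(Y)]=[H_1(Y)]$ in $G_0(R)$, so both classes are multiples of $[\kappa]$. Choose a prime $\fp$ with $\dim R/\fp=1$ and an element $y\in\fm\setminus\fp$. The class of $R/(\fp,y)$ is zero, and it is a positive multiple of $[\kappa]$. Hence $\theta(M,\kappa)=0$, which proves the claim.

Let $C$ be the cokernel of the $i$th differential in a free resolution of $Y$. Apply additivity of $\theta(M,-)$ to the bounded complex \eqref{model} for $Y$. All of its terms other than $C$ are free, so the claim gives $\theta(M,C)=0$. By (H1), the pair $(M,C)$ is rigid.

Since $\sup Y\le1\le i$, Proposition \ref{gap} now gives $H_n(M\Lt_RY)=0$ for all $n\ge i$. By \eqref{koszul} and Nakayama's lemma, $H_n(Z)=0$ for all $n\ge i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hyper}]
Part (a) follows from Lemma \ref{isotropic} and Proposition \ref{peel}.

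For part (b), write $Z_a=T_{\{1,\dots,a\}}$. The modules $M_3,\dots,M_r$ are Tor-rigid by Lemma \ref{isotropic}. Repeated use of Proposition \ref{gap}(2) therefore gives $H_i(Z_a)=0$ for $2\le a\le r$.

Let $C$ be the cokernel of the $i$th differential in a free resolution of $Z_2$. Proposition \ref{gap}(1) gives $\Tor_n^R(M_3,C)=0$ for all $n\ge1$. Since $M_3$ is not maximal Cohen--Macaulay, $\depth M_3<\depth R$; in particular, $\dim R\ge1$. By (H3), either $C=0$ or
\[
\depth C\ge\depth R-\depth M_3\ge1.
\]
In both cases $\fm$ is not associated to the submodule $H_{i-1}(Z_2)$ of $C$. Lemma \ref{positivedepth} then gives $\sup Z_2<i$.

The last assertion of Proposition \ref{gap} now shows, for $a=3,\dots,r$ in turn, that $\sup Z_a<i$.
\end{proof}

\begin{ex}
Let $Q$ be the localization of $k[x,y,z,w]$ at the origin, and set
\[
R=Q/(xy-zw),\qquad P=R/(x,z),\qquad P'=R/(y,w).
\]
We have $\Tor_n^Q(P,P')=0$ for $n>0$. The spectral sequence \eqref{ss} then gives the well-known values $\Tor_1^R(P,P')=0$ and $\Tor_2^R(P,P')\cong k$. So two arbitrary modules cannot be allowed in Theorem \ref{hyper}(a). The family $(P,P',R)$ shows that the depth condition on $M_3$ in (b) cannot be dropped.

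The subfamily assertion of Theorem \ref{main} also fails over this ring. The sequence $x,z$ is regular on $P'$ but not on $R$. Hence
\[
\Tor_j^R\bigl(P',R/(x),R/(z)\bigr)=0\ \text{ for all } j\ge1,
\qquad\text{while}\qquad
\Tor_1^R\bigl(R/(x),R/(z)\bigr)\ne0.
\]
Since $R/(x)$ and $R/(z)$ are isotropic, this also shows that the condition $1\in S$ is needed in Proposition \ref{peel}.
\end{ex}

\end{document}
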